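# A short proof of the uniqueness theorems for relative Cuntz–Krieger algebras of higher-rank graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Sims's gauge-invariant and Cuntz–Krieger uniqueness theorems for the relative Cuntz–Krieger algebras of finitely aligned $k$-graphs. Both follow from one observation: an element of minimal degree in an invariant ideal of the core yields a gap projection in that ideal. The proof uses no finite-dimensional subalgebras, matrix units or groupoids, and it constructs no infinite paths. We also give a finite argument showing that the nonvanishing hypotheses of the theorems are necessary.

## 1. The theorems

### Graphs

A *$k$-graph* is a countable category $\Lambda$ with a functor $d:\Lambda\to\mathbb N^k$ such that, whenever $d(\lambda)=m+n$, there is a unique factorisation $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We write $\Lambda^0$ for the vertices (the paths of degree $0$), and $r,s$ for range and source. We write $\mu\preceq\lambda$, and call $\mu$ an *initial segment* of $\lambda$, if $\lambda\in\mu\Lambda$. Put

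$$\Lambda^{\min}(\lambda,\mu)=\{(\alpha,\beta):\lambda\alpha=\mu\beta,\ d(\lambda\alpha)=d(\lambda)\vee d(\mu)\}.$$

Throughout, $\Lambda$ is *finitely aligned*, meaning that all these sets are finite. For $F\subset\Lambda$ put

$$\operatorname{Ext}(\lambda;F)=\bigcup_{\rho\in F}\{\alpha:(\alpha,\beta)\in\Lambda^{\min}(\lambda,\rho)\text{ for some }\beta\}.$$

Thus $\lambda\alpha$ has an initial segment in $F$ whenever $\alpha\in\operatorname{Ext}(\lambda;F)$.

A set $F\subset v\Lambda$ is *exhaustive* if $\operatorname{Ext}(\lambda;F)\neq\emptyset$ for all $\lambda\in v\Lambda$. Let $\mathrm{FE}(\Lambda)$ consist of the finite exhaustive sets $F\subset v\Lambda\setminus\{v\}$, for $v\in\Lambda^0$. For such a set we write $r(F)=v$.

A collection $\mathcal E\subset\mathrm{FE}(\Lambda)$ is *satiated* if, for each $G\in\mathcal E$, it also contains the following sets:

- **(S1)** every $F\in\mathrm{FE}(\Lambda)$ with $G\subset F$;
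- **(S2)** $\operatorname{Ext}(\mu;G)$, for $\mu\in r(G)\Lambda\setminus G\Lambda$;
- **(S3)** every set obtained by replacing each element of $G$ by one of its initial segments of nonzero degree;
- **(S4)** $(G\setminus G')\cup\bigcup_{\alpha\in G'}\alpha G_\alpha$, for $G'\subset G$ and $G_\alpha\in\mathcal E$ with $r(G_\alpha)=s(\alpha)$.

### Algebras

Fix $\mathcal E\subset\mathrm{FE}(\Lambda)$. A *$(\Lambda;\mathcal E)$-family* is a family $\{t_\lambda:\lambda\in\Lambda\}$ of partial isometries in a $C^*$-algebra $B$ such that:

- **(TCK1)** the $t_v$, $v\in\Lambda^0$, are mutually orthogonal projections;
- **(TCK2)** $t_\lambda t_\mu=t_{\lambda\mu}$ when $s(\lambda)=r(\mu)$;
- **(TCK3)** $t_\lambda^*t_\mu=\sum_{(\alpha,\beta)\in\Lambda^{\min}(\lambda,\mu)}t_\alpha t_\beta^*$;
- **(CK)** $\prod_{\lambda\in E}(t_{r(E)}-t_\lambda t_\lambda^*)=0$ for all $E\in\mathcal E$.

The relative Cuntz–Krieger algebra $\mathcal A=C^*(\Lambda;\mathcal E)$ is generated by a universal such family $\{s_\lambda\}$. It carries the strongly continuous gauge action $\gamma_z(s_\lambda)=z^{d(\lambda)}s_\lambda$ of $\mathbb T^k$. The fixed-point algebra $\mathcal C$ is called the *core*.

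Both uniqueness theorems assume the following nonvanishing condition.

> **(N)** $t_v\ne0$ for all $v\in\Lambda^0$, and $\prod_{\lambda\in F}(t_{r(F)}-t_\lambda t_\lambda^*)\neq0$ for all $F\in\mathrm{FE}(\Lambda)\setminus\mathcal E$.

### Boundary paths

A *path $x$ of degree* $m\in(\mathbb N\cup\{\infty\})^k$ is a family of elements $x(0,n)\in\Lambda$ of degree $n$, for $n\in\mathbb N^k$ with $n\le m$, such that $x(0,n)\preceq x(0,n')$ when $n\le n'$. Equivalently, it is a graph morphism $\Omega_{k,m}\to\Lambda$ as in [9].

The $x(0,n)$ are the *initial segments* of $x$. We write $\tau\preceq x$ when $\tau$ is one of them, and put $r(x)=x(0,0)$. If $s(\mu)=r(x)$, then $\mu x$ is the path whose initial segments are those $\rho$ with $\rho\preceq\mu\tau$ for some $\tau\preceq x$.

We call $x$ a *boundary path* if, whenever $\tau\preceq x$ and $E\in\mathcal E$ has $r(E)=s(\tau)$, there is $\alpha\in E$ with $\tau\alpha\preceq x$. We say that $x$ *avoids* $F$ if it has no initial segment in $F$.

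Call a pair $(v,F)$ *admissible* if $v\in\Lambda^0$ and either $F=\emptyset$, or $F\in\mathrm{FE}(\Lambda)\setminus\mathcal E$ with $r(F)=v$. Sims's aperiodicity condition is:

> **(C)** For each admissible $(v,F)$ there is a boundary path $x$ with range $v$, avoiding $F$, such that for all distinct $\mu,\nu\in\Lambda v$ the paths $\mu x$ and $\nu x$ have no minimal common extension.

Here a minimal common extension is a path of degree $d(\mu x)\vee d(\nu x)$ that extends both. If $\mu x=\nu x$, then $\mu x$ is such an extension. So (C) implies:

> **(C′)** For each admissible $(v,F)$ and all distinct $\mu,\nu\in\Lambda v$, there is a boundary path $x$ with range $v$, avoiding $F$, such that $\mu x\neq\nu x$.

### Statements

**Theorem 1.** *Let $t$ be a $(\Lambda;\mathcal E)$-family in $B$ satisfying (N). Let $\pi:\mathcal A\to B$ be the homomorphism with $\pi(s_\lambda)=t_\lambda$.*

*(a) $\pi$ is injective on the core.*

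*(b) If there is an action $\theta$ of $\mathbb T^k$ on $B$ with $\theta_z(t_\lambda)=z^{d(\lambda)}t_\lambda$, then $\pi$ is injective.*

*(c) If (C′) holds, and in particular if (C) holds, then $\pi$ is injective.*

**Theorem 2.** *If $\mathcal E$ is satiated, then the universal family satisfies (N). Hence (N) is also necessary for $\pi$ to be injective on the core.*

Parts (b) and (c) contain the two main results of Sims [9, Theorems 6.1 and 6.3]. Part (a) and Theorem 2 together give [9, Theorem 4.2]. Our proof of Theorem 1 uses neither satiation nor Theorem 2.

## 2. Earlier proofs, and what is new

Sims's proof has three substantial ingredients.

1. The first is the analysis of the core by Raeburn, Sims and Yeend [8, §3]. Each finite set of paths $E$ is enlarged to a suitably closed set $\Pi E$, which is proved to be finite. One then constructs matrix units and proves that they span the corresponding subalgebra.
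2. The second is a representation on boundary paths. The required paths are built by a diagonal induction [9, Lemma 4.7].
3. The third, used for (c), is a compactness argument for common extensions of infinite paths, followed by a norm-preserving compression of a matrix block [9, Lemmas 6.4–6.7].

The simplest treatment in full generality that I know is that of Sims, Whitehead and Whittaker [10, §3], which also allows a twist. It streamlines the second ingredient by using filters and the representation on $\ell^2(\Lambda)$. It retains $\Pi E$ and the matrix units, and it obtains its filters from the diagonal induction of [9].

There are also groupoid approaches to uniqueness theorems for finitely aligned graphs; see [5, 11] and, recently, [12]. They require a groupoid model, its amenability, and a uniqueness theorem for groupoid algebras.

For a single $C^*$-correspondence, which covers $k=1$, Kakariadis [6] gave a short proof of gauge-invariant uniqueness. Dessi and Kakariadis [4] treat relative algebras of product systems over $\mathbb N^k$ under an additional hypothesis, strong compact alignment.

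**The contribution of this paper is a proof that needs none of the three ingredients.**

- Proposition 4, a minimal-degree argument, replaces the analysis of the core.
- That proposition also reduces (c) to keeping a single projection nonzero. We can therefore remove unwanted terms one at a time (Lemma 5), with no matrix norm to preserve and no compactness argument.
- In Theorem 2, maximising the number of initial segments in one finite set replaces the construction of boundary paths or filters.

As a by-product, (C) is replaced by the strictly weaker condition (C′).

Several ideas are borrowed. Looking at the least stage of the core that meets an ideal is the device used in rank one in [6]. Averaging and compression go back to Cuntz [2] and Cuntz and Krieger [3]. Identity (3) below appears in [8, 10]. The last step of Lemma 5 follows [9, Lemma 6.5]. In Section 6, the use of $\ell^2(\Lambda)$ and the ideal $L$ follows [10], and steps (i) and (ii) adapt [9, Lemma 4.8].

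Everything taken from these sources is proved below. We assume only the universal property of $\mathcal A$ and textbook $C^*$-algebra theory. The main facts used are that injective homomorphisms are isometric and that averaging over a compact group is a faithful conditional expectation.

## 3. Elementary identities

Let $t$ satisfy (TCK1)–(TCK3). If $d(\lambda)=d(\mu)$, then (TCK3) reads $t_\lambda^*t_\mu=\delta_{\lambda,\mu}t_{s(\lambda)}$. Call $t_\mu t_\nu^*$ a *monomial* when $s(\mu)=s(\nu)$; otherwise this product is $0$. Monomials multiply by the rule

$$t_\mu t_\nu^*\,t_\sigma t_\tau^*=\sum_{(\alpha,\beta)\in\Lambda^{\min}(\nu,\sigma)}t_{\mu\alpha}t_{\tau\beta}^*.\tag{1}$$

So they span a dense subalgebra of the $C^*$-algebra generated by $t$.

Put $p_\lambda=t_\lambda t_\lambda^*$. Expanding $t_\rho^*t_\lambda$ by (TCK3) gives

$$p_\rho t_\lambda=t_\lambda\sum_{\alpha\in\operatorname{Ext}(\lambda;\{\rho\})}p_\alpha.\tag{2}$$

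Hence $p_\rho p_\lambda=\sum_\alpha p_{\lambda\alpha}$ is self-adjoint, and so the projections $p_\lambda$ commute.

For finite $F\subset\Lambda$, define $R(F)=\prod_{\rho\in F}(1-p_\rho)$ in the unitisation, with $R(\emptyset)=1$. Then $R(F)R(G)=R(F\cup G)$. The paths $\alpha$ in (2) all have the same degree, so the $p_\alpha$ are orthogonal and $1-\sum p_\alpha=\prod(1-p_\alpha)$. Applying (2) to each $\rho\in F$ therefore gives

$$R(F)\,t_\lambda=t_\lambda\,R(\operatorname{Ext}(\lambda;F)).\tag{3}$$

In particular, if a finite set $F\subset v\Lambda$ is not exhaustive, then

$$R(F)\,t_\sigma=t_\sigma\quad\text{for some }\sigma\in v\Lambda.\tag{4}$$

A *gap projection* is a projection
$$Q^t(v,F)=t_vR(F),$$
where $F\subset v\Lambda\setminus\{v\}$ is finite and possibly empty. Relation (CK) says that $Q^t(v,F)=0$ when $F\in\mathcal E$. Condition (N) says that $Q^t(v,F)\ne0$ when $(v,F)$ is admissible.

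**Lemma 3.** *If a $(\Lambda;\mathcal E)$-family $t$ satisfies (N), then every gap projection $Q^t(v,F)$ with $F\notin\mathcal E$ is nonzero. Consequently $\ker\pi$ contains no nonzero gap projection.*

*Proof.* If $F$ is exhaustive, this is (N). If not, (4) gives $\sigma$ with $Q^t(v,F)t_\sigma=t_\sigma$, and $t_\sigma^*t_\sigma=t_{s(\sigma)}\neq0$.

Finally, $Q^s(v,F)\ne0$ forces $F\notin\mathcal E$ by (CK), and then $\pi(Q^s(v,F))=Q^t(v,F)\neq0$. ∎

Let $\Phi(a)=\int_{\mathbb T^k}\gamma_z(a)\,dz$ be the faithful conditional expectation of $\mathcal A$ onto $\mathcal C$. It fixes $s_\mu s_\nu^*$ when $d(\mu)=d(\nu)$ and annihilates it otherwise. Thus $\mathcal C$ is the closure of the directed union of the spaces

$$\mathcal C_n=\overline{\operatorname{span}}\{s_\mu s_\nu^*:d(\mu)=d(\nu)\le n\},\qquad n\in\mathbb N^k.$$

By (1), each $\mathcal C_n$ is a $C^*$-algebra. Moreover,

$$s_\lambda^*\,\mathcal C_n\,s_\lambda\subset\mathcal C_{n-d(\lambda)}\qquad\text{when }d(\lambda)\le n.\tag{5}$$

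To see this, let $d(\mu)=d(\nu)\le n$. By (TCK3), the product $(s_\lambda^*s_\mu)(s_\lambda^*s_\nu)^*$ is a sum of terms $s_\alpha s_\beta^*s_{\beta'}s_{\alpha'}^*$ with $d(\beta)=d(\beta')$ and $d(\alpha)=d(\alpha')\le n-d(\lambda)$. Each such term is $0$ or $s_\alpha s_{\alpha'}^*$.

## 4. Gauge-invariant uniqueness

**Proposition 4.** *Let $J$ be a nonzero closed ideal of $\mathcal C$ such that $s_\lambda^*Js_\lambda\subset J$ for all $\lambda\in\Lambda$. Then $J$ contains a nonzero gap projection.*

*Proof.* Some $J\cap\mathcal C_n$ is nonzero. Otherwise the quotient map $\mathcal C\to\mathcal C/J$ would be isometric on every $\mathcal C_n$, and hence on $\mathcal C$.

Choose a minimal such $n$, and a nonzero $a\in J\cap\mathcal C_n$. There is a vertex $v$ with $as_v\neq0$, since otherwise $a\mathcal A=0$. Replacing $a$ by a multiple of $as_v$, we may assume that $a=as_v$ and $\|a\|=1$.

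If $0\ne d(\lambda)\le n$, then (5) and minimality give $s_\lambda^*a^*as_\lambda\in J\cap\mathcal C_{n-d(\lambda)}=0$. Thus

$$as_\lambda=0\qquad\text{whenever }0\neq d(\lambda)\le n.\tag{6}$$

Since $a\in\mathcal C_ns_v$, there is a finite linear combination

$$b=c\,s_v+\sum_i c_i\,s_{\mu_i}s_{\nu_i}^*,\qquad \nu_i\in v\Lambda,\quad 0\neq d(\nu_i)\le n,$$

with $\|a-b\|<\frac12$. Let $F$ be the set of the $\nu_i$, and let $Q=Q^s(v,F)$. Then $aQ=a$ by (6), and $bQ=cQ$ because $s_{\nu_i}^*Q=0$. Hence

$$\|a-cQ\|=\|(a-b)Q\|<\tfrac12 .$$

As $\|a\|=1$, it follows that $Q\neq0$ and $|c|>\frac12$. Therefore $\|Q-c^{-1}a\|<1$. The image of $Q$ in $\mathcal C/J$ is a projection of norm less than $1$, so $Q\in J$. ∎

**Proof of Theorem 1(a) and (b).** Let $I=\ker\pi$. The ideal $I\cap\mathcal C$ of $\mathcal C$ is invariant under each map $a\mapsto s_\lambda^*as_\lambda$. By Lemma 3 it contains no nonzero gap projection, so it is zero by Proposition 4. This proves (a).

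In (b) we have $\pi\circ\gamma_z=\theta_z\circ\pi$, so $I$ is $\gamma$-invariant. For $a\in I$ we then get $\Phi(a^*a)\in I\cap\mathcal C=0$. Since $\Phi$ is faithful, $a=0$. ∎

## 5. Cuntz–Krieger uniqueness

In this section $t$ is a $(\Lambda;\mathcal E)$-family in $B$ satisfying (N), and (C′) holds.

A *probe* is a nonzero element $y=t_\lambda R(H)$, where $H\subset s(\lambda)\Lambda$ is finite. For a probe, $y^*y=t_{s(\lambda)}R(H)$ is a nonzero projection. Hence $\|y\|=1$, $s(\lambda)\notin H$ and $H\notin\mathcal E$.

A *refinement* of $y$ is a probe lying in $yB$. Refinement is reflexive and transitive, and an equation $y^*ay=0$ passes from $y$ to its refinements. For $\tau\in s(\lambda)\Lambda$ and finite $G\subset s(\lambda)\Lambda$, identity (3) gives

$$y\,R(G)\,t_\tau=t_{\lambda\tau}\,R(\operatorname{Ext}(\tau;H\cup G)).\tag{7}$$

This element is therefore a refinement of $y$ whenever it is nonzero.

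**Lemma 5.** *Let $\mu\neq\nu$ and $s(\mu)=s(\nu)$. Every probe $y$ has a refinement $w$ with $w^*t_\mu t_\nu^*w=0$.*

*Proof.* Write $y=t_\lambda R(H)$. If $p_\mu y=0$, take $w=y$. Otherwise, (2) gives $0\ne p_\mu y=\sum_\alpha yp_\alpha$, so $yt_\alpha\neq0$ for some $\alpha\in\operatorname{Ext}(\lambda;\{\mu\})$. Replacing $y$ by this refinement, we may assume that $\mu\preceq\lambda$.

If the new $H$ is not exhaustive, use (4) to replace $y$ by $yt_\sigma=t_{\lambda\sigma}R(\emptyset)$, which is nonzero by (N). So we may assume that $\lambda=\mu\eta$ and that $(s(\lambda),H)$ is admissible.

Put $\kappa=\nu\eta$. Then $\kappa\neq\lambda$ by unique factorisation, and

$$y^*t_\mu t_\nu^*y=R(H)\,t_\kappa^*t_\lambda\,R(H).\tag{8}$$

By (C′) there is a boundary path $x$ with range $s(\lambda)$, avoiding $H$, such that $\kappa x\neq\lambda x$. One of these two paths has an initial segment that the other lacks. So we can write $\{\kappa,\lambda\}=\{\xi,\zeta\}$ and choose $\tau\preceq x$ with $\xi\tau\not\preceq\zeta x$. Put

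$$G=\operatorname{Ext}(\zeta;\{\xi\tau\}),\qquad u=R(H\cup G)\,t_\tau,\qquad w=y\,R(G)\,t_\tau.$$

*The compression by $w$ vanishes.* By (3),

$$p_\tau\,t_\xi^*t_\zeta\,R(G)=t_\tau\,t_{\xi\tau}^*(1-p_{\xi\tau})\,t_\zeta=0.$$

Since $u=p_\tau u=R(G)u$, we get $u^*t_\xi^*t_\zeta u=0$. By (8), the element $w^*t_\mu t_\nu^*w=u^*t_\kappa^*t_\lambda u$ is either this element or its adjoint. So it is zero.

*The element $w$ is nonzero.* The path $x$ avoids $G$, because $\alpha\in G$ and $\alpha\preceq x$ would give $\xi\tau\preceq\zeta\alpha\preceq\zeta x$.

Let $K=\operatorname{Ext}(\tau;H\cup G)$. For $\alpha\in K$, the path $\tau\alpha$ has an initial segment in $H\cup G$, so $\tau\alpha\not\preceq x$. Since $\tau\preceq x$, this shows that $s(\tau)\notin K$. Since $x$ is a boundary path, it also shows that $K\notin\mathcal E$. By (7) and Lemma 3, $w^*w=Q^t(s(\tau),K)\ne0$. ∎

**Proof of Theorem 1(c).** Suppose that $I=\ker\pi$ is nonzero. Since $\Phi$ is a faithful conditional expectation, $J=\overline{\Phi(I)}$ is a nonzero ideal of $\mathcal C$. We have $s_\lambda^*Js_\lambda\subset J$, because $s_\lambda^*\Phi(a)s_\lambda=\Phi(s_\lambda^*as_\lambda)$. By Proposition 4, $J$ contains a nonzero gap projection $Q$.

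Choose $a\in I$ with $\|\Phi(a)-Q\|<\frac13$, and a finite linear combination $b$ of monomials with $\|a-b\|<\frac13$. Then $h=b-\Phi(b)$ is a finite linear combination of monomials $s_\mu s_\nu^*$ with $d(\mu)\neq d(\nu)$. The element

$$a-(Q+h)=(a-b)+\Phi(b-a)+(\Phi(a)-Q)$$

has norm less than $1$. Since $\pi(a)=0$, we get $\|\pi(Q+h)\|<1$.

By Lemma 3, $\pi(Q)$ is a probe. Apply Lemma 5 successively, once for each monomial of $h$. This gives a refinement $w$ of $\pi(Q)$ with $w^*\pi(h)w=0$. As $\pi(Q)w=w$, we obtain

$$1=\|w^*w\|=\|w^*\pi(Q+h)w\|\le\|\pi(Q+h)\|<1,$$

a contradiction. ∎

**Remark.** Condition (C′) is strictly weaker than (C). If $\mathcal E=\emptyset$, then (C′) always holds: take $x$ to be the vertex $v$ itself. So Theorem 1(c) includes a uniqueness theorem for all Toeplitz algebras of finitely aligned $k$-graphs (compare [7]). For $\Lambda=\mathbb N$ this is Coburn's theorem [1]. Condition (C) fails in that example, because any two paths have a minimal common extension.

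## 6. Necessity of the hypotheses

**Proof of Theorem 2.** Let $\{e_\lambda\}$ be the standard basis of $\ell^2(\Lambda)$. Define $T_\mu e_\lambda=e_{\mu\lambda}$ if $s(\mu)=r(\lambda)$, and $T_\mu e_\lambda=0$ otherwise. These partial isometries clearly satisfy (TCK1) and (TCK2).

They also satisfy (TCK3), as one sees by comparing matrix entries. Indeed, by unique factorisation, $\lambda\eta'=\mu\eta$ holds exactly when $(\eta',\eta)=(\alpha\omega,\beta\omega)$ for some $(\alpha,\beta)\in\Lambda^{\min}(\lambda,\mu)$ and $\omega\in\Lambda$, and these are then unique.

Let $L$ be the closed span of the operators

$$T_\nu\,Q^T(r(E),E)\,T_\mu^*,\qquad E\in\mathcal E,\quad s(\mu)=s(\nu)=r(E).$$

For $\alpha\in r(E)\Lambda$, the product $Q^T(r(E),E)T_\alpha$ is zero if $\alpha\in E\Lambda$. Otherwise it equals $T_\alpha Q^T(s(\alpha),\operatorname{Ext}(\alpha;E))$ by (3), and $\operatorname{Ext}(\alpha;E)\in\mathcal E$ by (S2). Together with (TCK1)–(TCK3), this shows that $L$ is invariant under right multiplication by every $T_\sigma$ and $T_\sigma^*$. Being self-adjoint, $L$ is an ideal of $C^*(T)$.

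The images of the $T_\lambda$ in $C^*(T)/L$ form a $(\Lambda;\mathcal E)$-family. By universality, it suffices to prove that $Q^T(v,F)\notin L$ for each finite $F\subset v\Lambda\setminus\{v\}$ with $F\notin\mathcal E$. This includes $F=\emptyset$. Put

$$U=\{\lambda\in v\Lambda\setminus F\Lambda:\ \lambda E\not\subset F\Lambda\text{ for every }E\in\mathcal E\text{ with }r(E)=s(\lambda)\}.$$

**(i)** *The vertex $v$ belongs to $U$.* Certainly $v\notin F\Lambda$. Suppose that some $E\in\mathcal E$ lies in $F\Lambda$. Shorten each element of $E$ to an initial segment in $F$. By (S3), this gives a subset of $F$ that belongs to $\mathcal E$. Then $F$ is exhaustive, and (S1) gives $F\in\mathcal E$, a contradiction.

**(ii)** *If $\lambda\in U$, $G\in\mathcal E$ and $r(G)=s(\lambda)$, then $\lambda G$ meets $U$.* Suppose not, and let $G'=\{\alpha\in G:\lambda\alpha\notin F\Lambda\}$. For each $\alpha\in G'$ there is $G_\alpha\in\mathcal E$ with range $s(\alpha)$ and $\lambda\alpha G_\alpha\subset F\Lambda$. The set $E\in\mathcal E$ formed in (S4) then satisfies $\lambda E\subset F\Lambda$. This contradicts $\lambda\in U$.

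Now consider any finite sum
$$b=\sum_i c_i\,T_{\nu_i}\,Q^T(r(E_i),E_i)\,T_{\mu_i}^*$$
of spanning elements of $L$. By (i), we can choose $\lambda\in U$ with as many initial segments as possible in the finite set $\bigcup_i\mu_iE_i$.

We claim that $be_\lambda=0$. If not, then for some $i$ we have $\lambda=\mu_i\eta$ with $\eta\notin E_i\Lambda$. By (S2) and (ii), there is $\alpha\in\operatorname{Ext}(\eta;E_i)$ with $\lambda\alpha\in U$. Every initial segment of $\lambda$ is an initial segment of $\lambda\alpha$. But $\lambda\alpha$ has an initial segment in $\mu_iE_i$, while $\lambda$ has none. This contradicts the choice of $\lambda$.

On the other hand, $Q^T(v,F)e_\lambda=e_\lambda$, because $\lambda\in v\Lambda\setminus F\Lambda$. Hence $\|Q^T(v,F)-b\|\ge1$. Such sums $b$ are dense in $L$, so $Q^T(v,F)\notin L$.

Thus the universal family satisfies (N). The last assertion of the theorem follows because gap projections lie in the core. ∎
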